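\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rmk}{\medskip\noindent\textbf{Remark}: }
\newcommand{\ntt}{\medskip\noindent\textbf{Notation}: }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\AutH}{\Aut_{\mathrm{Hodge}}}
\DeclareMathOperator{\rank}{rank}

\title{Enriques quotients of arbitrary Jacobian Kummer surfaces\thanks{2020 Mathematics Subject Classification, 14J28, 11E41}}
\author{Claude}
\date{Autonomous unpublished manuscript}

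\begin{document}
\maketitle

\begin{abstract}
Ohashi proved that a Jacobian Kummer surface of Picard number $17$ covers exactly $31$ Enriques surfaces. We drop the hypothesis on the Picard number and determine all curves of genus $2$ for which the number of Enriques quotients is at most $31$. The values which occur are $8$, $26$ and $31$. We also show that the three classical families account for all the quotients only in Picard number $17$. Along the way we obtain an exact formula, in terms of local data, for the number of Enriques quotients of any projective $K3$ surface whose transcendental lattice has no Hodge isometries besides $\pm1$.
\end{abstract}

\section{Introduction}

The universal cover of a complex Enriques surface is a $K3$ surface, and the covering transformation is a free involution. One $K3$ surface $X$ may arise in this way from several Enriques surfaces. Their isomorphism classes correspond to the conjugacy classes of free involutions in $\Aut(X)$, and the number $E(X)$ of these classes is finite \cite{oh07}.

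Let $C$ be a smooth curve of genus $2$ and $X=Km(J(C))$ its Jacobian Kummer surface. The Picard number of $X$ lies between $17$ and $20$, and $X$ is called \emph{Picard-general} when it is $17$. For such $X$, Ohashi \cite[Theorem 1.1]{oh09} proved that $E(X)=31$. The classes are represented by $10$ switches, $15$ Hutchinson--G\"opel involutions and $6$ Hutchinson--Weber involutions, which confirmed a conjecture of Mukai. Skorobogatov and Valloni \cite{skv} showed that every Brauer class of order $2$ on a Kummer surface comes from an Enriques quotient, and so matched these $31$ quotients with the $31$ Brauer classes of order $2$. The degenerations of Hutchinson's involutions for special curves are studied in \cite{mukai,oh10}.

For an arbitrary $K3$ surface, Shimada and Veniani \cite{shv} refined the method of \cite{oh07} and expressed $E(X)$ as a sum of numbers of double cosets. To evaluate this sum one first lists the lattices in certain genera, together with their isometry groups. They did so by computer for Picard number $20$ and discriminant at most $36$. See also \cite{fv} for some pencils, and \cite{bsv} for the question whether $E(X)>0$.

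In this paper $C$ is arbitrary. Let $\Theta$ be the theta divisor. The \emph{refined Humbert invariant} \cite{kani} of $C$ is the positive definite quadratic form
\[ f_C(D)=(D,\Theta)^2-2D^2\qquad\text{on } NS(J(C))/\Z\Theta . \]
Its rank is $\rho(X)-17$. It never represents $1$, and it represents $4$ exactly when $C$ is bielliptic.

\begin{thm}\label{thm1}
Let $C$ be any curve of genus $2$ and $X=Km(J(C))$.
\begin{enumerate}
\item If $C$ is the curve $y^2=x^5-1$, then $E(X)=8$.
\item If $f_C\simeq 4x^2$, then $E(X)=26$.
\item If $X$ is Picard-general, or if $f_C\simeq 4x^2+4xy+5y^2$, then $E(X)=31$.
\item For every other curve, $E(X)>31$.
\end{enumerate}
\end{thm}

Case 2 consists of the bielliptic curves with $\rho(X)=18$. The new curves in case 3 are the very general members of a one-parameter family.

Call an Enriques surface \emph{classical} if, in the moduli space, it lies in the closure of the set of quotients of Picard-general Jacobian Kummer surfaces. By Ohashi's theorem these are the limits of quotients by switches and by the two kinds of Hutchinson involutions. The next theorem gives the exact range of validity of Mukai's conjecture.

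\begin{thm}\label{thm2}
All Enriques quotients of a Jacobian Kummer surface $X$ are classical if and only if $X$ is Picard-general.
\end{thm}

Our third result gives the exact value of $E(X)$, and it is not confined to Kummer surfaces. For an even lattice $S$, call a homomorphism $\theta:S\to U(2)^*/U(2)$ \emph{compatible} if $\theta(x)^2\equiv x^2/2 \pmod 2$ for all $x$. It defines an even lattice
\[ S_\theta=\{(x,u)\in S(1/2)\oplus U(2)^* \mid u+U(2)=\theta(x)\}. \]
For a root lattice $R$, let $e(R)$ be the product of the exponents of its Weyl group, with $e(0)=1$. Finally, $m(M)$ denotes the explicit Euler product (\ref{mass}) below. It depends only on the signature and determinant of $M$ and on the quadratic spaces $M/pM$.

\begin{thm}\label{thm3}
Let $X$ be a projective $K3$ surface whose transcendental lattice $T_X$ has rank $t$ and satisfies $\AutH(T_X)=\{\pm1\}$. Put $w_0=1/2$ and $w_j=-2^{-j-1}$ for $j\ge1$. Then
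\begin{equation}\label{main}
E(X)=\sum_{j=0}^{12-t}w_j\sum_{S,\theta}\ \sum_R\frac{e(R)}{\#O(R)}\sum_M m(M),
\end{equation}
where
\begin{itemize}
\item $S$ runs over the even overlattices of $T_X\oplus A_1^{\oplus j}$ in which $T_X$ is primitive, and $\theta$ over the compatible homomorphisms on $S$;
\item $R$ runs over the isometry classes of root lattices of rank at most $12-t-j$, including $0$;
\item $M$ runs over the even overlattices of $S_\theta\oplus R$ in which $S_\theta$ is primitive and every root of $M\cap R_\Q$ lies in $R$.
\end{itemize}
\end{thm}

Even overlattices correspond to isotropic subgroups of a finite quadratic form. So (\ref{main}) is a finite sum, and no genus has to be enumerated. The hypothesis on $T_X$ holds whenever $\rho(X)$ is odd. Without it, the right-hand side still counts the quotients, but each with a multiplicity dividing $\#\AutH(T_X)/2$. Among Jacobian Kummer surfaces the hypothesis fails only for $y^2=x^5-1$, and when $T_X$ is similar to the square or the hexagonal plane lattice (Proposition \ref{extra}). For these two series we obtain the weighted count and Theorems \ref{thm1} and \ref{thm2}, but not a formula for $E(X)$ itself.

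The proofs are arranged as follows. In Section \ref{method} we show that the stabilizers which occur in the problem are reflection groups, and we express $E(X)$ by class numbers. In Section \ref{class} we compute these class numbers from Siegel's masses, which proves Theorem \ref{thm3}. In Section \ref{kummer} free involutions on a Kummer surface are described by vectors modulo $2$ in a unimodular lattice. Section \ref{theta} studies the involutions attached to the theta divisor. This gives Theorem \ref{thm2}, and Theorem \ref{thm1} except for some bielliptic curves, which are treated in Section \ref{biell}.

\ntt
We follow \cite{nikulin} for lattices and their discriminant forms $(A_M,q_M)$. The hyperbolic plane is $U$, root lattices are negative definite, and $u(2)=q_{U(2)}$. A \emph{root} is a $(-2)$-vector, and $W(K)$ is the group generated by the reflections in the roots of $K$. Overlattices have finite index. For an even lattice $M$, the space $\ol M=M/2M$ carries the quadratic form $\bar q(x)=x^2/2 \bmod 2$. A vector is \emph{singular} if $\bar q$ vanishes on it.

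\section{Reduction to class numbers}\label{method}

In this section $X$ is any projective $K3$ surface. Put $N=U\oplus U(2)\oplus E_8(2)$. Let $\cE(X)$ be the set of $O(N)$-orbits of primitive embeddings $T_X\to N$ whose orthogonal complement has no roots. The finite cyclic group $\mu_X=\AutH(T_X)/\{\pm1\}$ acts on it. We start from the following known result.

\begin{prop}[{\cite[Theorem 1]{keum}, \cite[Proposition 2.1]{oh09}}]\label{ko}
The isomorphism classes of Enriques quotients of $X$ correspond bijectively to $\cE(X)/\mu_X$.
\end{prop}

As in Allcock \cite{allcock}, we rescale $N$. Put $P=N(1/2)$. Its dual is $L_0\simeq U(2)\oplus U\oplus E_8$, and $P/L_0\simeq u(2)$. Three lattices lie strictly between $L_0$ and $P$. Two of them, $L$ and $L'$, are even unimodular. The third, $I$, is odd unimodular with even sublattice $L_0$. Hence $O(N)=O(L_0)=O(I)$. Let $O^0$ be the subgroup of index $2$ which acts trivially on $P/L_0$. The other coset exchanges $L$ and $L'$.

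\begin{dfn}
Let $M$ be an even lattice of signature $(s_+,s_-)$ with $s_+\ge1$, and put $n(M)=s_+-s_-+8$. A \emph{marked lattice} for $M$ is an even negative definite lattice $K$ of rank $n(M)$ with a sign-reversing isometry $A_K\to A_M$. Its automorphism group is $\widetilde O(K)=\ker(O(K)\to O(q_K))$. We write $\cG(M)$ for the set of isomorphism classes, and put
\[ h(M)=\#\cG(M),\qquad m(M)=\sum_{K\in\cG(M)}\frac1{\#\widetilde O(K)}. \]
\end{dfn}

By gluing \cite[\S1.6]{nikulin}, $\cG(M)$ is also the set of primitive embeddings of $M$ into $U^{\oplus s_+}\oplus E_8$ modulo isometries of the target. The stabilizer of an embedding is $\widetilde O(K)$.

\begin{lem}\label{refl}
Let $\Lambda$ be a unimodular lattice, either even of rank at most $14$ or odd of rank $12$. Let $K\subset\Lambda$ be primitive and negative definite of rank at most $10$. Then the group $G$ of isometries of $\Lambda$ which fix $K^\perp$ pointwise is generated by the reflections in the $(-1)$- and $(-2)$-vectors of $K$.
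\end{lem}

\begin{proof}
We use coinvariant lattices, as is usual for symplectic automorphisms. The group $G$ is finite, and the reflection subgroup is transitive on its chambers. If the two groups differ, some $g\in G$ of prime order $p$ preserves a chamber, and so fixes an interior point of it. Then $F=(\Lambda^g)^\perp\subset K$ has no vectors of square $-1$ or $-2$. Put $r=\rank F$.

Since $\Lambda$ is unimodular, $A_F\simeq A_{\Lambda^g}$ and $g$ acts trivially on this group. So $A_F$ is a quotient of $F^*/(1-g)F^*\simeq\F_p^{\,r/(p-1)}$, and
\[ \#A_F=p^a,\qquad a\le\min\{r/(p-1),\ \rank\Lambda-r\}. \]
The minimum of $F(-1)$ is at most $\gamma_rp^{a/r}$, where $\gamma_r$ is Hermite's constant. We have $\gamma_r^r=1,\frac43,2,4,8,\frac{64}3,64,256$ for $r=1,\dots,8$, and Mordell's inequality gives $\gamma_9\le2^{8/7}$ and $\gamma_{10}\le2^{9/7}$; see \cite{martinet}.

Suppose that $\Lambda$ is even or $p$ is odd. Then $F$ is even; for odd $p$ this follows from $(x,\sum_i g^ix)=0$. So the minimum is at least $4$. For $r\le8$ we have $\gamma_r\le2$ and $p^{a/r}\le2$, and equality in both would need $a=r=8$, which is excluded. For $r=9,10$ we have $\gamma_r<2.44$ and $p^{a/r}\le3^{2/5}<1.56$. In all cases $\gamma_rp^{a/r}<4$, a contradiction.

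Suppose that $\Lambda$ is odd and $p=2$. The minimum is at least $3$. If $a=r$, then $F(1/2)$ is unimodular of rank at most $6$, hence diagonal, and $F$ has a root. So $a\le\min\{r-1,12-r\}$. For $r=1,\dots,8$ this bounds $\gamma_r^r2^a$ by $1,\frac83,8,32,128,\frac{2048}3,2048,4096$, each of which is less than $3^r$. For $r=9,10$ it gives $\gamma_r2^{a/r}<2^{3/2}$. This is again a contradiction.
\end{proof}

\begin{prop}\label{reduce}
The stabilizer in $O(N)$ of an embedding representing an element of $\cE(X)$ lies in $O^0$. With $j,S,\theta$ as in Theorem \ref{thm3},
\[ \#\cE(X)=\sum_j w_j\sum_{S,\theta}h(S_\theta). \]
\end{prop}

\begin{proof}
Glue $L_0$ and $U(2)$ to $\Lambda\simeq U^{\oplus3}\oplus E_8$. The projection $\Lambda\to P$ is onto with kernel $U(2)$. The group $O(\Lambda)$ is transitive on the primitive embeddings of $U(2)$ \cite[Theorem 1.14.4]{nikulin}, with stabilizer $O^0$. A primitive embedding $S\to N$ induces a compatible homomorphism $\theta:S\to P/L_0\simeq U(2)^*/U(2)$, and the preimage of $S(1/2)$ in $\Lambda$ is a primitive copy of $S_\theta$. Conversely, a primitive embedding $S_\theta\to\Lambda$ can be normalized on $U(2)$ and then projected to $P$. Hence $\sum_\theta h(S_\theta)$ is the number of $O^0$-orbits of primitive embeddings $S\to N$.

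For fixed $j$, the sum $\sum_{S,\theta}h(S_\theta)$ therefore counts the $O^0$-orbits of pairs consisting of a primitive embedding $T_X\to N$ and an ordered $j$-tuple of mutually orthogonal roots in its complement.

Fix one embedding. The roots of $N$ are the $(-1)$-vectors of $I$. So those orthogonal to $T_X$ are $\pm v_1,\dots,\pm v_k$, with the $v_i$ mutually orthogonal. By Lemma \ref{refl} for $I$, the stabilizer in $O(N)$ is generated by reflections in $(-1)$- and $(-2)$-vectors of $I$. The former exchange $L$ and $L'$, and the latter lie in $O^0$.

If $k=0$, this proves the first assertion. The $O(N)$-orbit then splits into two $O^0$-orbits and contributes $2w_0=1$. If $k\ge1$, the stabilizer in $O^0$ acts on the $\pm v_i$ by all permutations with an even number of sign changes. It has one orbit of $j$-tuples for $j<k$ and two for $j=k$. The contribution of the $O^0$-orbit is $w_0+\dots+w_{k-1}+2w_k=0$.
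\end{proof}

\section{The class number formula}\label{class}

We first put Siegel's mass formula into the form we need. Let $n=n(M)$. For a prime $p$, consider $M/pM$ with the quadratic form $x^2/2$. Let $V_0$ be the radical of its bilinear form, and put $b=n-\dim V_0$. Set $\lambda_p(M)=0$ if $b<0$, and otherwise
\[ \lambda_p(M)=(1+\varepsilon p^{-b/2})\prod_{i=1}^{\lfloor b/2\rfloor}(1-p^{-2i})^{-1}. \]
Here $\varepsilon=0$ if $b$ is odd or the quadratic form does not vanish on $V_0$. In the remaining case $(M/pM)/V_0$ is a nondegenerate quadratic space of even dimension, and $\varepsilon=1$ if it is split, $\varepsilon=-1$ if not.

\begin{prop}\label{siegel}
For $n\ge1$,
\begin{equation}\label{mass}
m(M)=\kappa\,|\det M|^{(n-1)/2}\prod_{i=1}^n\frac{\Gamma(i/2)}{2\pi^{i/2}}\prod_p\lambda_p(M),
\end{equation}
where $\kappa=1$ for $n=1$, $\kappa=2$ for $n\ge2$, and the primes are taken in increasing order. For $n=0$, $m(M)$ is $1$ if $M$ is unimodular and $0$ otherwise.
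\end{prop}

\begin{proof}
The case $n=0$ is clear. For large $l$ we can write $M\oplus E_8^{\oplus l}\simeq M'\oplus U^{\oplus s_+}$ with $M'$ negative definite \cite[Corollary 1.13.5]{nikulin}. Put $r=\rank M'$ and $2g=r+n=8l+8$. By gluing,
\[ m(M)=\sum_\Lambda\frac{\#\{\text{primitive embeddings }M'\to\Lambda\}}{\#O(\Lambda)}, \]
where $\Lambda$ runs over the even unimodular negative definite lattices of rank $2g$. Put $\delta_g(p)=(1+p^{-g})^{-1}\prod_{i=1}^g(1-p^{-2i})$. Siegel's theorem (\cite{siegel}, \cite[\S6.8]{kitaoka}), in its version for primitive representations, gives
\begin{gather*}
m_0:=\sum_\Lambda\frac1{\#O(\Lambda)}=2\prod_{i=1}^{2g}\frac{\Gamma(i/2)}{2\pi^{i/2}}\prod_p\delta_g(p)^{-1},\\
\frac{m(M)}{m_0}=\frac\kappa2\,|\det M|^{(n-1)/2}\prod_{i=n+1}^{2g}\frac{2\pi^{i/2}}{\Gamma(i/2)}\prod_p\beta_p .
\end{gather*}
Here $\beta_p$ is the $p$-adic density of primitive maps preserving $x^2/2$. Since $\Lambda$ is unimodular, Hensel's lemma shows that $\beta_p=d(M'/pM',g)$, where $d(V,g)$ is the number of injective isometries from $V$ into the split quadratic space $\F_p^{2g}$, divided by $p^{2gv-v(v+1)/2}$ with $v=\dim V$.

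The split space has $(p^g-1)(p^{g-1}+1)$ nonzero vectors on which the form vanishes. It follows that
\[ d(V\oplus V',g)=\frac{\delta_g(p)}{\delta_{g-1}(p)}\,d(V,g-1) \]
when $V'$ is a hyperbolic plane or a line with the zero form. Splitting off such summands does not change $b=2g-\dim V-\dim V_0$ or $\varepsilon$. We are reduced to anisotropic $V$ of dimension $0$, $1$ or $2$, where $d(V,g)$ equals $1$, $1-p^{-g}$ or $(1-p^{-g})(1-p^{1-g})$. In each case we obtain $\beta_p=\delta_g(p)\lambda_p(M)$, and (\ref{mass}) follows.
\end{proof}

Masses of lattices with prescribed root systems, and counts of elements of Weyl groups, have been used for unimodular lattices in \cite{king,chenevier,asym}. In our situation Lemma \ref{refl} says that the Weyl group is the whole automorphism group, so this method gives the class number exactly.

\begin{prop}\label{classno}
Assume $1\le s_+\le3$ and $0\le n(M)\le10$. Then
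\[ h(M)=\sum_R\frac{e(R)}{\#O(R)}\sum_{M'}m(M'). \]
Here $R$ runs over the root lattices of rank at most $n(M)$, and $M'$ over the even overlattices of $M\oplus R$ in which $M$ is primitive and every root of $M'\cap R_\Q$ lies in $R$.
\end{prop}

\begin{proof}
Let $K\in\cG(M)$. By Lemma \ref{refl}, $\widetilde O(K)=W(K)$. Call a root sublattice $R\subset K$ \emph{parabolic} if it contains all roots of $K\cap R_\Q$. The pointwise stabilizer of a subspace in a Weyl group is generated by reflections. Hence each $w\in W(K)$ determines a unique parabolic $R$ such that $w\in W(R)$ and $w$ fixes no nonzero vector of $R$.

By \cite{st}, $\sum_{w\in W(R)}x^{\rank R^w}=\prod_i(x+m_i)$, where the $m_i$ are the exponents. So exactly $e(R)$ elements belong to a given $R$, and
\[ h(M)=\sum_{K}\frac{\#W(K)}{\#\widetilde O(K)}
=\sum_R\frac{e(R)}{\#O(R)}\sum_K\frac{\#\{R\to K\text{ with parabolic image}\}}{\#\widetilde O(K)}. \]
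The last sum counts the orbits of the corresponding embeddings $M\oplus R\to U^{\oplus s_+}\oplus E_8$, each weighted by the inverse order of its stabilizer. Such an embedding extends to a primitive embedding of exactly one $M'$. Thus the sum equals $\sum_{M'}m(M')$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm3}:}
The lattice $S_\theta$ has signature $(3,t+j-1)$, so $n(S_\theta)=12-t-j\le10$. By Propositions \ref{reduce}, \ref{siegel} and \ref{classno}, the right-hand side of (\ref{main}) equals $\#\cE(X)$ for every projective $K3$ surface. Now apply Proposition \ref{ko}. \qed

\section{Free involutions on Kummer surfaces}\label{kummer}

Let $X=Km(A)$ for an abelian surface $A$ with transcendental lattice $T$ of rank $t$. There is a Hodge isometry $T_X\simeq T(2)$ \cite[Chapter 3]{huy}, so we are concerned with embeddings $T\to P$. We identify $L$ with $U^{\oplus2}\oplus E_8$.

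Let $T\subset L$ be a primitive embedding with complement $K$. Then $\ol K=\ol T^\perp$ in $\ol L$. We call $c\in\ol L$ \emph{admissible} if it is singular, does not lie in $\ol T$, and is not the class of a $(-4)$-vector of $K$. Its \emph{label} is the linear form $(c,\cdot)$ on $\ol T$. If the label is nonzero, then $c\notin\ol K$ and the last condition holds automatically.

\begin{prop}\label{pairs}
There is a natural surjection onto $\cE(X)$ from the set of pairs consisting of a class $K\in\cG(T)$ and a $W(K)$-orbit of admissible vectors. The label depends only on the image. The map is one-to-one on the pairs with nonzero label. It is two-to-one on the others, and the two pairs in a fibre come from $T\subset L$ and $T\subset L'$.
\end{prop}

\begin{proof}
Let $c\ne0$ be singular, with a lift $\tilde c\in L$. The lattice $L_c=\{x\in L\mid (x,c)=0\}$ has discriminant form $u(2)$. So it is isometric to $L_0$, and its dual $L+\Z\tilde c/2$ is isometric to $P$. The lattice $T$ is primitive in this dual exactly when $c\notin\ol T$. The $(-1)$-vectors of the dual are the halves of the $(-4)$-vectors in the class $c$. Thus $c$ defines an element of $\cE(X)$ exactly when it is admissible. The kernel of the label is $T\cap L_c$.

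Conversely, let $T\subset P$ represent an element of $\cE(X)$. As $T$ is even, its image in $P/L_0$ is isotropic. If the image is nonzero, $T$ lies in exactly one of $L,L'$, and otherwise in both. Each choice gives a pair, since the stabilizer of $T\subset L$ is $W(K)$ by Lemma \ref{refl}. When there are two choices, they are inequivalent by Proposition \ref{reduce}.
\end{proof}

By Beauville \cite{beauville} (see \cite[\S2]{skv}), the label is the pullback to $X$ of the nonzero Brauer class of the Enriques surface. So the next lemma refines \cite[Theorem A]{skv} for $t\le3$.

\begin{lem}\label{every}
Let $t\le3$. For every $K\in\cG(T)$, each nonzero linear form on $\ol T$ is the label of an admissible vector.
\end{lem}

\begin{proof}
The vectors inducing this form make up a coset of $\ol K$. Since $\dim\ol K\ge9>6$, the bilinear form is nonzero on $\ol K$. So $\bar q$ is a polynomial of degree $2$ on the coset and vanishes on at least a quarter of it. This is more than $\#\ol T$ points.
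\end{proof}

\section{Involutions associated with the theta divisor}\label{theta}

From now on $A=J(C)$. We have
\[ T\subset T_0:=\Theta^\perp=U^{\oplus2}\oplus\Z z\subset H^2(A,\Z),\qquad z^2=-2. \]
Let $Q$ be the orthogonal complement of $T$ in $T_0^*$. Orthogonal projection identifies $NS(A)/\Z\Theta$ with $Q$, and $f=f_C$ with $-2x^2$. From $T_0^*/Q\simeq T^*$ we find that the Gram determinant of $f$ is
\begin{equation}\label{detf}
\det f=2^{4-t}|\det T| .
\end{equation}
The values of $f$ are $\equiv0\pmod4$ on $Q\cap T_0$ and $\equiv1\pmod 4$ elsewhere, and $1$ is not a value.

\medskip
\textbf{The index set.}
We identify $\ol T_0$ with the space of even subsets $Z$ of $\Omega=\{1,\dots,6\}$, with $\bar q(Z)=\#Z/2$. The class of $z$ is $\Omega$. The nonzero singular vectors are the $15$ subsets with four elements, which we call \emph{tetrads}. The dual space $T_0^*/2T_0^*$ consists of all subsets modulo complements, and we write its nonzero elements as $i$, $ij$ or $ijk$. (Here $\Omega$ is an abstract index set, not the set of Weierstrass points.) The subspace $\ol T$ is the annihilator of $\ol Q=Q/2Q$.

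A vector $x=u+kz/2$, with $u\in U^{\oplus2}$ and $k$ odd, gives an odd subset. Its kernel in $\ol T_0$ is split exactly when $\bar q(u)=0$. The kernel of $ijk$ contains $9$ tetrads and that of $i$ contains $5$. Hence
\begin{equation}\label{mod8}
-2x^2\equiv1\pmod8\ \text{ for the classes } ijk,\qquad -2x^2\equiv5\pmod 8\ \text{ for the classes } i.
\end{equation}

Let $R$ be the lattice spanned by the roots of $Q$. They lie in $T_0$, and $R\ne0$ exactly when $C$ is bielliptic. No root has class $\Omega$, because its half would satisfy $f=1$. So each root has a class $ij$, and its reflection acts as the transposition $(ij)$.

\medskip
\textbf{The distinguished embedding.}
Sending $z$ to a root of $E_8$ embeds $T_0$ in $L$ with complement $E_7$. Let $K_\Theta\subset Q\oplus E_7^*$ be the complement of $T$. A vector of $K_\Theta$ outside $T_0\oplus E_7$ has square at most $-5/2-3/2$. So the root system of $K_\Theta$ is $E_7+R$. Put
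\[ \Sigma=\{\beta\in T_0^*/2T_0^*\mid\beta\notin\ol Q\}\ \sqcup\ \{\text{tetrads not in }\ol T\cup\ol T^\perp\}, \]
and let $\nu(C)$ be the number of orbits of $W(R)$ on $\Sigma$.

\begin{prop}\label{orbits}
For each $\beta\in T_0^*/2T_0^*$, the singular vectors of $\ol L\setminus\ol T_0$ which induce $\beta$ on $\ol T_0$ form one $W(E_7)$-orbit. The class $K_\Theta$ has exactly $\nu(C)$ orbits of admissible vectors with nonzero label.
\end{prop}

\begin{proof}
Write $c=(c_1,c_2)\in\ol U^{\oplus2}\oplus\ol E_8$. The form $\beta$ prescribes $c_1$ and $(c_2,z)$, and singularity prescribes $\bar q(c_2)$. The condition $c\notin\ol T_0$ means $c_2\ne0,z$. The map $W(E_8)\to O(\ol E_8)$ is onto, and the class of $z$ has stabilizer $\pm W(E_7)$. By Witt's theorem these $c_2$ form one orbit, of length $63$, $72$ or $56$.

The remaining nonzero singular vectors are the tetrads, and $W(E_7)$ fixes them. We discard the vectors in $\ol T\cup\ol T^\perp$ and divide by $W(R)$.
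\end{proof}

\begin{lem}\label{hodge}
Assume that $C$ is not $y^2=x^5-1$. A Hodge isometry of $T$ which extends to $L$, for the distinguished embedding, is $\pm1$. Consequently the $\nu(C)$ orbits above give pairwise non-isomorphic Enriques surfaces.
\end{lem}

\begin{proof}
The extension preserves the unique component $E_7$ of the root system of $K_\Theta$, hence also $T_0$. The exterior square identifies $Sp_4(\Z)/\{\pm1\}$ with $O^+(T_0)/\{\pm1\}$, where $O^+$ preserves each component of the period domain \cite[\S1]{gn}. So up to sign our isometry comes from an automorphism of $(A,\Theta)$, and by Torelli's theorem from $\Aut(C)$.

By Bolza's list \cite{bolza}, the abelianization of $\Aut(C)$ has exponent $2$ for all $C$ other than $y^2=x^5-1$. So the isometry acts on $H^{2,0}$ by $\pm1$, and therefore equals $\pm1$. The last assertion follows from Propositions \ref{ko} and \ref{pairs}.
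\end{proof}

\begin{lem}\label{tetrads}
The number $s$ of tetrads in $\Sigma$ is at least $6,9,8$ for $t=4,3,2$ respectively. If $t=2$ and $\bar q$ is anisotropic or zero on $\ol T$, then $s=12$. In particular, for $t\le4$,
\[ \#\Sigma=32-2^{5-t}+s\ge32 . \]
\end{lem}

\begin{proof}
The tetrads correspond bijectively to the nonzero vectors of the symplectic space $\ol T_0/\br\Omega$. If $\Omega\in\ol T$, the image of $\ol T$ has dimension $t-1$. Its union with its orthogonal space has at most $7,6,7$ nonzero vectors for $t=4,3,2$. If $\Omega\notin\ol T$, then $\ol T$ contains at most $9,5,3$ tetrads and $\ol T^\perp$ contains exactly $0,1,3$. An anisotropic plane contains no tetrad, and a plane with the zero form lies in its own orthogonal space.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}:}
If $X$ is Picard-general there is nothing to prove. Otherwise choose a tetrad $c\in\Sigma$, and let $Y$ be the quotient given by $T\subset P=L+\Z\tilde c/2$.

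Suppose that $Y$ is classical. The primitive sublattices of $P$ isometric to $T_0$ have negative definite complements of bounded determinant, so their period domains form a locally finite family. Hence $T$ lies in one such sublattice $T_0'$. Being even, $T_0'$ lies in $L$ or $L'$, and it lies in $L$ because the label of $c$ is nonzero. Its complement in $L$ is even of rank $7$ and determinant $-2$, so it is a copy of $E_7$ in $K_\Theta$. Thus $T_0'=T_0$. But $T_0$ is not primitive in $P$, since $c\in\ol T_0$. \qed

\begin{prop}\label{small}
If $f\simeq4x^2$, $5x^2$ or $4x^2+4xy+5y^2$, then $\cG(T)=\{K_\Theta\}$, all labels are nonzero, and $\#\cE(X)=26$, $40$ or $31$ respectively.
\end{prop}

\begin{proof}
Put $\omega=\#W(E_8)=240\cdot\#W(E_7)$. By (\ref{detf}) and (\ref{mod8}) we have the following data, after renumbering.
\begin{center}
\begin{tabular}{lllll}\hline
$f$ & $|\det T|$ & $\ol Q\setminus\{0\}$ & $R$ & $m(T)$\\ \hline
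$4x^2$ & $4$ & $12$ & $A_1$ & $4^{7/2}(1-2^{-4})/\omega=120/\omega$\\
$5x^2$ & $5$ & $1$ & $0$ & $5^{7/2}L(4,\chi_5)/(\zeta(4)\omega)=240/\omega$\\
$4x^2+4xy+5y^2$ & $8$ & $12,\ 1,\ 2$ & $A_1$ & $4^4(1-2^{-4})/(2\omega)=120/\omega$\\ \hline
\end{tabular}
\end{center}
The last column comes from (\ref{mass}), by comparison with $m(U^{\oplus2})=1/\omega$ and $m(U\oplus\br2)=1/(2\omega)$. At $p=2$ the values of $(b,\varepsilon)$ are $(6,0)$, $(8,-1)$ and $(8,-1)$. We have used $L(4,\chi_5)=8\pi^4/(375\sqrt5)$, where $\chi_5$ is the quadratic character modulo $5$. In each row $m(T)=1/\#W(K_\Theta)$, so there is no other class.

Next we show that no admissible vector has label $0$. In each row every tetrad in $\ol T^\perp$ lies in $\ol T$. So we need only consider the orbits of Proposition \ref{orbits} with $\beta\in\ol Q$. For $\beta=0$ the orbit contains the class of a $(-4)$-vector of $E_7$. Every other $\beta\in\ol Q$ is represented by some $x\in Q$ with $f(x)=4$ or $5$. Take $v\in E_7^*$ of square $-2$ or $-3/2$ respectively. Then $x+v$ is a $(-4)$-vector of $K_\Theta$, and its class lies in the orbit of $\beta$ because $v\notin2E_7^*$.

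Hence $\#\cE(X)=\nu(C)$. The transposition $(12)$ has $23$ orbits on the nonzero $\beta$. It fixes $7$ tetrads and exchanges $4$ pairs. In the first row $\ol T$ contains exactly the $7$ fixed tetrads, so $\nu(C)=22+4$. In the second, $\nu(C)=30+10$. In the third, $3456$ is the only tetrad in $\ol T$, so $\nu(C)=21+10$.
\end{proof}

For $y^2=x^5-1$ the Jacobian has endomorphism ring $\Z[\zeta_5]$ and $f\simeq5x^2$. The group $\mu_X$ has order $5$ and acts freely on the nonzero labels, since $\ol T\simeq\F_{16}$. Thus $E(X)=40/5=8$. For every other curve in Proposition \ref{small}, each Hodge isometry of $T$ extends to $L$, because $\cG(T)$ has one element. So $\mu_X=1$ by Lemma \ref{hodge}.

Together with \cite[Theorem 1.1]{oh09}, this proves parts 1--3 of Theorem \ref{thm1}. When $R=0$, part 4 follows from Lemmas \ref{hodge} and \ref{tetrads}. Before turning to $R\ne0$, we determine the curves to which Theorem \ref{thm3} applies.

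\begin{prop}\label{extra}
If $\mu_X\ne1$, then either $C$ is $y^2=x^5-1$, or $t=2$ and $T$ is similar to the square or the hexagonal lattice.
\end{prop}

\begin{proof}
A Hodge isometry $\zeta$ makes $T$ a module over the corresponding cyclotomic ring \cite[Chapter 3]{huy}. This settles $t=2,3,5$. Let $t=4$ and $\Delta=|\det T|>1$. We may take $\zeta$ of order $3$, $4$ or $5$. Since $NS(A)$ represents $2$, the group $A_T$ is $\Z/\Delta$ or $\Z/2\oplus\Z/(\Delta/2)$. For odd $p$, $\zeta$ acts on the cyclic $p$-part by $\pm1$. So the odd part of $\Delta$ divides $3$, $1$ or $5$ respectively.

For order $5$, $A_T/2A_T$ is a vector space over $\F_{16}$, hence zero, and $\Delta=5$. For order $3$ or $4$, $T_\Q$ is a hermitian plane, so $\Delta$ is a square and thus a power of $4$. The cyclic group $2A_T$ is a $\Z[\zeta]$-module, so its order is at most $2$, and $\Delta=4$. The cases $\Delta=4,5$ were treated above.
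\end{proof}

\section{Bielliptic curves}\label{biell}

It remains to prove Theorem \ref{thm1}, part 4, when $R\ne0$. Distinct simple roots of $R$ have distinct classes $ij$. The type $3A_1$ cannot occur, since half the sum of its simple roots would lie in $Q$ and satisfy $f=3$. After renumbering, the possibilities are
\begin{gather*}
A_1:\ 12,\qquad 2A_1:\ 12,34,\qquad A_2:\ 12,23,\\
A_2+A_1:\ 12,23,45,\qquad A_3:\ 12,23,34 .
\end{gather*}
These lattices have no proper even overlattices, and $\Omega\notin\ol R$. Hence $R$ is primitive in $Q$. In particular $t=4$ gives $f\simeq4x^2$, so we may assume $t\le3$.

When $\rank R=2$, let $T_R\supset T$ be the complement of $R$ in $T_0$. Its complement in $L$ is $E_7\oplus R$. By \cite[Corollary 1.13.3, Theorem 3.6.2]{nikulin}, $T_{2A_1}\simeq\br2\oplus U(2)$ and $T_{A_2}\simeq U\oplus\br6$. We list the $W(R)$-orbits on $\Sigma$ for $T=T_R$, with vertical bars separating the seven labels. For $R=2A_1$ we have $\ol T_R=\br{12,34,56}$, and there are $19$ orbits:
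\begin{equation}\label{list1}
\begin{gathered}
1,134\ \mid\ 3,123\ \mid\ 5,6,125,126\ \mid\ 13,1356\ \mid\\
15,16,1345,1346\ \mid\ 35,36,1235,1236\ \mid\ 135 .
\end{gathered}
\end{equation}
For $R=A_2$ we have $\ol T_R=\br{45,56,\Omega}$, and there are $17$ orbits:
\begin{equation}\label{list2}
\begin{gathered}
1,123\ \mid\ 4,124\ \mid\ 5,125\ \mid\ 6,126\ \mid\\
14,56,2356\ \mid\ 15,46,2346\ \mid\ 16,45,2345 .
\end{gathered}
\end{equation}

We shall add quotients which come from other classes $K\in\cG(T)$. Note that the vanishing of the label, and for nonzero label the isometry class of $K$, are preserved by $\mu_X$.

\begin{lem}\label{d8}
The lattice $\br2\oplus U(2)$ embeds primitively in $L$ with complement $A_1\oplus D_8$. There are $14$ distinct orbits of admissible vectors with nonzero label, of which at most $5$ share a label.
\end{lem}

\begin{proof}
Write $L=U\oplus L_1$, with $\br2\oplus A_1\subset U$ and $U(2)\oplus D_8\subset L_1=U\oplus E_8$. The orbits of $W(A_1)$ on $\ol U$ are represented by $0$, the root $r$ and a singular vector $u$.

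The subspace $\ol D_8\subset\ol L_1$ contains at least five singular $W(D_8)$-orbits: the four vectors of $\ol{U(2)}$ and the class of $(1^4,0^4)$. Each $c'$ among them gives a vector $(u,c')$, and these five have the same label. Each of the three nonzero linear forms on $\ol{U(2)}$ is induced both by a singular $c'\in\ol L_1$ and by a nonsingular $c''$, since adding a vector of $\ol{U(2)}$ outside its kernel changes $\bar q$. It gives the three vectors $(u,c')$, $(0,c')$ and $(r,c'')$.
\end{proof}

\textbf{Picard number $19$.}
Here $t=3$ and $\mu_X=1$.

If $R=2A_1$, then (\ref{list1}) and Lemma \ref{d8} give $E(X)\ge19+14$.

If $R=A_2$, embed $T=U\oplus\br6$ in $U^{\oplus2}$, so that $K=\br{-6}\oplus E_8$. There are $14$ vectors $c_1\in\ol U^{\oplus2}$ not orthogonal to $\ol T$, and each extends to an admissible $(c_1,c_2)$ with $c_2\ne0$. The $6$ singular $c_1\notin\ol T$ give admissible vectors $(c_1,0)$. With (\ref{list2}) we get $E(X)\ge17+20$.

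If $R=A_1$, then $\nu(C)\ge20+5$, since at most $3$ of the $23$ orbits of nonzero $\beta$ are lost and $s\ge9$. The reduced form of $f$ is $4x^2+ky^2$ or $4x^2+4xy+ky^2$ with $k\ge5$. Apart from $4x^2+4xy+5y^2$, (\ref{detf}) gives $|\det T|\ge10$. Comparing (\ref{mass}) for $T$ and $U\oplus\br2$, with $6\le b\le9$ at every prime, we find
\[ m(T)\ge\frac{5^4}{2\omega}\prod_p(1-p^{-3})(1-p^{-8})>\frac{250}\omega>\frac1{\#W(K_\Theta)} . \]
So $\cG(T)$ has a second class, and Lemma \ref{every} gives $E(X)\ge25+7$.

\medskip
\textbf{Picard number $20$.}
Now $t=2$. The plane $\ol T$ has one of four types: \emph{split}, \emph{anisotropic}, \emph{linear} (that is, $\bar q$ is a nonzero linear form) or \emph{zero}.

\begin{lem}\label{nu}
If $R=A_1$ or $A_2$, then $\nu(C)\ge16$. If $R=2A_1$, then $\nu(C)\ge15$ and $\ol T$ is linear or zero. In all three cases $\nu(C)\ge18$ when $\ol T$ is anisotropic or zero.
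\end{lem}

\begin{proof}
For $A_1$ use $\nu(C)\ge\#\Sigma/2$ and Lemma \ref{tetrads}. Otherwise $\ol T$ is the kernel of one label on $\ol T_R$, and only the orbits with this label drop out of (\ref{list1}) or (\ref{list2}).

For $2A_1$ the bilinear form vanishes on $\ol T_R$. At most $4$ orbits drop out, and for type zero only $135$ does. For $A_2$ the label is that of $1$, $4$ or $14$, up to renumbering. Then $\ol T$ is anisotropic, split or linear, and $2$, $2$ or $3$ orbits drop out. On the other hand $3$, $1$ or $2$ of the fixed tetrads $1234,1235,1236$ enter $\Sigma$. The totals are $18,16,16$.
\end{proof}

\begin{lem}\label{e8}
Let $T\subset U^{\oplus2}$ be primitive, with a complement $B$ having at most one pair of roots. Then $K=B\oplus E_8$ gives the following number of elements of $\cE(X)$.
\begin{center}
\begin{tabular}{lcccc}\hline
type of $\ol T$ & split & anisotropic & linear & zero\\ \hline
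$B$ has no roots & $12+5+3$ & $12+9+3$ & $12+8+3$ & $12+6+3$\\
$B$ has roots & $9+3+1$ & $9+6+1$ & $8+5+2$ & --\\ \hline
\end{tabular}
\end{center}
Inequivalent embeddings $T\subset U^{\oplus2}$ give disjoint sets of elements.
\end{lem}

\begin{proof}
The group $W(E_8)$ is transitive on the nonzero vectors of $\ol E_8$ with a given value of $\bar q$. The three summands count the orbits of singular vectors $c=(c_1,c_2)\in\ol U^{\oplus2}\oplus\ol E_8$ of the following kinds:
\begin{itemize}
\item[(a)] $c_1\notin\ol B$ and $c_2\ne0$;
\item[(b)] $c_1\notin\ol B\cup\ol T$ and $c_2=0$;
\item[(c)] $c_1\in\ol B$ is neither $0$ nor the class of a root of $B$, and $c_2\ne0$.
\end{itemize}
All of them are admissible. The space $\ol U^{\oplus2}$ has $9$ nonzero singular vectors, and a reflection fixes $3$ of these and $8$ vectors in all. For the first two types $\ol U^{\oplus2}=\ol T\oplus\ol B$ with $\ol B\simeq\ol T$, and for the last two $\ol B=\ol T$. This gives the table.

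Only kind (c) has label $0$. By Proposition \ref{pairs} it remains to show that in this case the complement $K'$ of $T$ in $L'$ does not contain $E_8$. The lattice $K'$ consists of $K\cap L_c$ and of some vectors $(x_1+x_2)/2$, with $x_1\in B$ and $x_2\in E_8$ in the classes $c_1,c_2$.

If $c_2$ is singular, then $E_8\cap L_c\simeq D_8$ is primitive in $K'$, as $x_1\ne0$. If not, then $c_2$ is the class of a root $r$ and $E_8\cap L_c=E_7\oplus\Z r$. A root $(x_1+x_2)/2$ has $x_1^2\le-4$, hence $x_2=\pm r$. So $E_7$ is a component of the root system of $K'$. In both cases the rank $10$ lattice $K'$ cannot contain $E_8$.
\end{proof}

An embedding with $B=T(-1)$ always exists, by gluing along the diagonal. We now distinguish three cases.

\medskip
\emph{Case 1: $\rank R\le2$ and $T$ is neither square nor hexagonal.}
Then $\mu_X=1$ and $T(-1)$ has at most one pair of roots.

Suppose first that $\ol T$ is not anisotropic. Then $T$ has a basis $x,y$ with $x^2=4k$. Let $u_1,u_2$ and $v_1,v_2$ be the standard bases of $U$ and $U(2)$. The map
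\[ x\mapsto(x,y)u_2+v_1+kv_2,\qquad y\mapsto u_1+(y^2/2)u_2 \]
embeds $T$ primitively in $U\oplus U(2)=D_8^\perp\subset L$. Its complement contains a primitive $D_8$, so it is neither $K_\Theta$ nor of the form $B\oplus E_8$. By Lemma \ref{every} it gives $3$ further quotients.

With Lemma \ref{e8}, we therefore have at least $16$ quotients beyond the $\nu(C)$ known ones for every type, and at least $18$ for the linear and zero types. By Lemma \ref{nu}, $E(X)\ge32$.

\medskip
\emph{Case 2: $T=A_2(-k)$ is hexagonal or $T=\br{2k}^{\oplus2}$ is square.}
Then $\#\mu_X=3$ or $2$ respectively. The type of $\ol T$ is zero for even $k$. For odd $k$ it is anisotropic or linear respectively.

We first show that $k\ge3$. A reduced basis of the ternary form $f$ satisfies the Gauss--Seeber inequality
\[ f(x_1)f(x_2)f(x_3)\le2\det f=8\det T . \]
The left side is at least $64$, which excludes $k=1$. For $k=2$ the three tetrads of $\ol T$ cover $\Omega$, and $\Omega\notin\ol T$. So $\ol Q$ contains odd subsets but no class $i$. By (\ref{mod8}) some $f(x_i)$ is at least $9$, and the left side is at least $144>8\det T$. Thus $k\ge3$. Also $\rank R\le2$, since otherwise $\det T=2|\det R|\le12$.

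The classes of primitive embeddings $T\subset U^{\oplus2}$ form the set $\cG(T\oplus E_8)$. Their complements lie in the genus of $T(-1)$, so they have no roots. Let $\chi$ be the quadratic character of discriminant $-3$ or $-4$ respectively. We have $\lambda_p=2$ for $p\mid k$, and $\lambda_p=(1-\chi(p)/p)^{-1}$ otherwise. So (\ref{mass}) gives
\[ m(T\oplus E_8)=\frac1{2\,\#\mu_X}\prod_{p^i\parallel k}2p^{i-1}(p-\chi(p)). \]
This exceeds $1$ unless $T=A_2(-3)$. There are then at least two classes, and Lemma \ref{e8} provides at least $42$ elements of $\cE(X)$. By Lemma \ref{nu}, $E(X)\ge18+42/3$ in the hexagonal case and $E(X)\ge15+42/2$ in the square case.

For $T=A_2(-3)$ we use $K=A_8\oplus A_2$. Since $T\otimes\Z_3\simeq\br6\oplus\br{18}$, we have $q_K\simeq-q_T$. The group $O(T)$, of order $12$, acts faithfully on $T^*/3T^*$ and hence on $A_T$. The image of $O(K)$ in $O(q_K)$ has order $4$. So $K$ has at least $3$ inequivalent markings.

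Now $\ol L=\ol T\oplus\ol A_8\oplus\ol A_2$. The orbits on $\ol A_8$ are given by the weights $0,2,4,6,8$, so $\ol K$ has $5$ nonsingular orbits. Adding the $3$ nonzero vectors of $\ol T$ gives $15$ admissible orbits with nonzero label for each marking. Thus $E(X)\ge18+45/3$.

\medskip
\emph{Case 3: $\rank R=3$.}
Then $\det T=2|\det R|$. As $A_2(-2)$ was excluded in Case 2, we have $T=\br2\oplus\br6$ for $R=A_2+A_1$, and $T=\br2\oplus\br4$ for $R=A_3$. In both cases $\mu_X=1$, and Lemma \ref{e8} gives $15$ quotients.

For $R=A_2+A_1$ we have $\ol T=\br{45,\Omega}$. The orbits on $\Sigma$ are those of
\[ 1,\ 4,\ 6,\ 14,\ 46,\ 123,\ 124,\ 126,\ 1234,\ 1246 . \]
The vectors $(1;1,0)$ and $(1;-1,-1)$ span a primitive copy of $T$ in $\br2\oplus U(2)$. Its complement in $L$ has root system exactly $A_1+D_8$. Indeed, a larger one would be $D_{10}$, $D_9+A_1$, $D_8+2A_1$ or $D_8+A_2$. The determinant $12$ excludes the first three, and the last is excluded because $q_T$ takes the value $1/2$. At least $9$ of the orbits of Lemma \ref{d8} keep a nonzero label on $T$. Hence $E(X)\ge10+15+9$.

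For $R=A_3$ we have $\ol T=\br{56,\Omega}$. This surface has discriminant $32$, so it is among those studied by computer in \cite{shv}; we give a direct argument. The orbits on $\Sigma$ are those of
\[ 1,\ 5,\ 6,\ 15,\ 16,\ 123,\ 125,\ 1235,\ 1236 . \]
In the notation of Lemma \ref{d8}, take $\br2\oplus A_1\subset U$ and $\Z y\oplus D_9\subset L_1$ with $y^2=4$, so that $K=A_1\oplus D_9$. The subspace $\ol D_9=y^\perp$ contains four distinct singular orbits, those of $0$, $y$, $(1^4,0^5)$ and $(1^8,0)$. Outside it there are a singular vector $c'$ and the nonsingular vector $c'+y$. We pair $u$ with each of these five singular vectors, and also take $(0,c')$ and $(r,c'+y)$. This gives $7$ orbits with nonzero label.

Finally, $c=(r,(1^6,0^3))$ is admissible with label $0$, because every vector of $K$ in this class has square at most $-8$. The lattice $K\cap L_c$ is the complement of $T$ in $L_0$, so it depends only on the element of $\cE(X)$. Here its root system is $A_1+D_6+A_3$, whereas for kind (c) of Lemma \ref{e8} it contains $D_8$ or $E_7$. So this quotient has not yet been counted, and $E(X)\ge9+15+7+1=32$. This completes the proof of Theorem \ref{thm1}. \qed

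\end{document}
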